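\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Slow Mixing of the Symmetric Group with Two Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
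\maketitle

\begin{abstract}
Arrange $n$ tiles around a cycle. A mixer walks on the cycle at random, and from time to time exchanges the tile beneath it with the tile $p$ places ahead. For $p$ coprime to $n$, this is a random walk on the symmetric group with two generators, one of them a transposition.

We find the mixing time of every such pair of generators, up to constants. For the chain above it is $p(n-p)\,n^2\log n$. Typically this has order $n^4\log n$, which disproves the conjecture of Diaconis that order $n^3\log n$ steps always suffice. We also show that $n^4\log n$ is the largest possible order for generating sets of bounded size that contain a transposition.
\end{abstract}

\section{Introduction}

Put $n$ distinct tiles on the vertices of a cycle, and fix $0<p<n$ coprime to $n$. A mixer stands at one of the vertices. At each step it does one of four things, with equal probabilities: it moves left, it moves right, it rests, or it exchanges the tile beneath it with the tile $p$ places ahead. Seen from the mixer, the arrangement of the tiles performs the random walk on $\Sym(n)$ generated by the cycle $(1,2,\ldots,n)$ and the transposition $(1,p+1)$. For $p=1$ this is a finite version of the \emph{mixer chain} of Yadin \cite{Yadin}.

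Our subject is how slowly a random walk on $\Sym(n)$ can mix. For $p=1$ the mixing time has order $n^3\log n$. The upper bound is due to Diaconis and Saloff-Coste \cite{DSC}, and the lower bound to Wilson \cite{Wilson}. (Cutoff for the closely related Rudvalis shuffle was obtained recently by Jiang \cite{Jiang}.) Diaconis conjectured that order $n^3\log n$ steps suffice for any choice of generators; see \cite{Diaconis}, and \cite{CayleyPy}, where the conjecture is listed as open. Some bound on the number of generators has to be understood here, since a large set may hardly ever use the generators that matter. This happens for the transpositions along the edges of a lollipop graph (see \cite{Jonasson}).

For a random pair of generators, Helfgott, Seress and Zuk \cite{HSZ} proved the conjectured bound up to a power of $\log n$. For arbitrary generators there is a quasi-polynomial bound, from the diameter estimate of Helfgott and Seress \cite{HS}. The bound becomes polynomial when one generator has small support, by work of Babai, Beals and Seress \cite{BBS}. In the other direction, the closest work that we know is by Gonze, Gusev, Gerencs\'er, Jungers and Volkov \cite{GGGJV}. Studying synchronizing automata, they found two permutations for which a positive word of quadratic length is needed to carry one pair of points to another.

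We show that the conjecture is false, already for two generators. Theorem \ref{thm:main} gives the order of the mixing time and of the relaxation time for all generating pairs that include a transposition. For the chain above these orders are
$$ p(n-p)\,n^2\log n \qquad\textrm{and}\qquad p(n-p)\,n^2 . $$
So the classical case $p=1$ is the fastest, and a typical pair that includes a transposition needs order $n^4\log n$ steps (Corollary \ref{cor:typical}).

Two further results show that the exponent $4$ is sharp. By Theorem \ref{thm:upper}, every generating set of bounded size that contains a transposition mixes in $O(n^4\log n)$ steps. By Theorem \ref{thm:support}, the relaxation time is $O(n^4\log^2 n)$ if such a set contains, instead of a transposition, any non-trivial permutation of bounded support. We do not prove an upper bound for arbitrary generating sets. Note, however, that the relaxation time is at most the number of generators times the square of the diameter \cite{DSC}. A bounded generating set with relaxation time of larger order than $n^4$ would therefore contradict the conjecture that the diameter is always $O(n^2)$.

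The approach comes from \cite{Yadin}. There the displacement of each tile is shown to be a random walk, whose clock is the number of visits of the mixer, and the whole chain is understood by summing over the tiles. On a cycle with $p=1$ this clock ticks once in about $n$ steps, and a tile needs $n^2$ ticks to go around. When $p$ is close to $n/2$, repeated visits only send the tile back and forth between the same two vertices. It gets further only after the mixer has crossed half of the cycle, so the clock ticks once in about $n^2$ steps. A slowdown by crossings appears in the infinite groups of Brieussel and Zheng \cite{BZ}. We express it by a martingale for each tile, and distinguish the walk from the uniform measure by a sum over the tiles. The use of a complex exponential sum, with the rotation factored out, follows Wilson \cite{Wilson}.

We begin with notation, the list of generating pairs, and an upper bound for any number of generators.

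\subsection{Notation}

Let $V=\{1,\ldots,n\}$ with $n\ge5$. Permutations are multiplied by composition, and $\sigma z$ is the position of the tile marked $z$. Throughout, $U$ is a symmetric set of permutations that contains $\id$, and $k=|U|$. The \emph{random walk} is
$$ \sigma_0=\id, \qquad \sigma_t=g_t\sigma_{t-1}, $$
where $g_1,g_2,\ldots$ are independent and uniform in $U$. Let $d(t)$ be the total variation distance between the law of $\sigma_t$ and the uniform measure on the group $G=\langle U\rangle$. The \emph{mixing time} is $\tmix=\min\{t : d(t)\le1/4\}$. The \emph{relaxation time} is $\trel=1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue of the transition matrix.

Suppose that $G$ acts on a finite set $\Omega$. Inner products and norms of complex functions on $\Omega$ refer to the uniform probability measure, and
$$ \Ee(f)=\tfrac12\avg_{x\in\Omega,\ g\in U}|f(gx)-f(x)|^2 . $$
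If the action is transitive, then $\sigma_tx$ is an irreducible symmetric chain on $\Omega$. Its eigenvalues are at least $-1+2/k$. Its relaxation time is at most $k|\Omega|^2$, as one sees by applying the Cauchy-Schwarz inequality along a path from the minimum of an eigenfunction to its maximum. If $A\ge k$ is any upper bound on this relaxation time, the spectral decomposition gives
\begin{equation}\label{eqn:uniform}
\frac1{2|\Omega|}\le\Pr[\sigma_tx=y]\le\frac2{|\Omega|}
\qquad\textrm{for all } x,y\in\Omega \textrm{ and } t\ge A\log(2|\Omega|).
\end{equation}
For general facts on reversible chains we refer to \cite{LP}.

The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in Section \ref{sec:support}. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Generating Pairs}

Fix a transposition $\tau=(a,b)$. Fixed points count as cycles.

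\begin{prop}\label{prop:pairs}
The permutations $\rho$ and $\tau$ generate $\Sym(n)$ if and only if one of $\rho$ and $\tau\rho$ has exactly two cycles, one containing $a$ and the other containing $b$, and these have coprime lengths. In this case the other of $\rho$ and $\tau\rho$ is an $n$-cycle.
\end{prop}

\begin{proof}
If $\langle\rho,\tau\rangle$ is transitive, then every cycle of $\rho$ contains $a$ or $b$. Multiplication by $\tau$ splits a cycle that contains both points, and otherwise merges the two cycles that contain them. So one of $\rho,\tau\rho$ is an $n$-cycle. The other, call it $r$, has one cycle through $a$ and another through $b$, of lengths $p$ and $q=n-p$.

If $\gcd(p,q)>1$, give $r^ja$ and $r^jb$ the color $j \bmod \gcd(p,q)$. Both $r$ and $\tau$ permute the color classes, so they do not generate $\Sym(n)$. If $\gcd(p,q)=1$, then by the Chinese remainder theorem the conjugates $r^j\tau r^{-j}=(r^ja,r^jb)$ are all the transpositions between the two cycles. These generate $\Sym(n)$.
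\end{proof}

For a generating pair $\rho,\tau$ we keep the name $r$ for the one of $\rho,\tau\rho$ that has two cycles. We denote the cycles by $V_1\ni a$ and $V_2\ni b$, and their lengths by $p$ and $q$. Exchanging $a$ and $b$ if needed, we assume that $p\le q$. Thus $n/2\le q\le n$ and $n\le 2pq$. For the chain in the introduction $r=\tau\rho$, and the two cycles have lengths $p$ and $n-p$.

\subsection{Upper Bounds}

The next proposition uses the classical coupling for transposition shuffles (see Aldous \cite{Aldous}).

\begin{prop}\label{prop:coupling}
Suppose that $\tau\in U$, and that every two-element subset of $V$ is mapped to $\{a,b\}$ by a product of at most $D$ elements of $U$. Let $T=2kn^2(D+1)$. Then
$$ d(t)\le n\,4^{-\lfloor t/T\rfloor} \qquad\textrm{and}\qquad \trel\le T . $$
\end{prop}

\begin{proof}
Consider two copies of the walk, at $\sigma$ and at $\theta\sigma$, where $\theta$ is a transposition. Suppose that the first copy uses the generator $g$. If $\theta=\tau$ and $g\in\{\id,\tau\}$, let the second copy use $g\tau$. The copies then meet, and we keep them together. Otherwise let it use $g$, so that $\theta$ is replaced by $g\theta g^{-1}$. For each $\theta$ this rule is a bijection of $U$, so it defines a coupling.

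Until the copies meet, $\theta$ performs a random walk on a network. Its vertices are the $\binom n2$ transpositions, each of total conductance $1$, and a vertex $*$ that represents the meeting. The vertex $*$ is joined to $\tau$ by an edge of conductance $2/k$. Every edge has conductance at least $1/k$, and every vertex is within distance $D+1$ of $*$. The commute time between two vertices is the total conductance of all vertices times the effective resistance. So the expected meeting time is at most
$$ \Big(\binom n2+\frac2k\Big)\,k(D+1)\le\frac T4 , $$
whatever the initial $\theta$. By Markov's inequality and the Markov property, the copies differ at time $t$ with probability at most $4^{-\lfloor t/T\rfloor}$.

Any two permutations differ by a product of fewer than $n$ transpositions, so the bound on $d(t)$ follows from the triangle inequality. Since $|\lambda_2|^t\le2d(t)$ for all $t$, we also get $\lambda_2\le4^{-1/T}\le1-1/T$.
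\end{proof}

\begin{thm}\label{thm:upper}
If $U$ generates $\Sym(n)$ and contains a transposition, then
$$ \trel\le kn^4 \qquad\textrm{and}\qquad \tmix\le Ckn^4\log n . $$
\end{thm}

\begin{proof}
The action on two-element subsets is transitive, so Proposition \ref{prop:coupling} applies with $D+1=\binom n2$.
\end{proof}

\section{The Walk with Two Generators}

In this section and the next, $\rho,\tau$ is a generating pair as in Proposition \ref{prop:pairs}, and
$$ U=\{\id,\tau,\rho,\rho^{-1}\} . $$

\begin{thm}\label{thm:main}
Uniformly over all $n\ge5$ and all such pairs,
$$ \trel\asymp pq\,n^2 \qquad\textrm{and}\qquad \tmix\asymp pq\,n^2\log n . $$
Moreover, $d(t)\ge1-Cn^{-1/10}$ for all $t\le c\,pq\,n^2\log n$.
\end{thm}

We prove the theorem in Section \ref{sec:proof}.

\begin{cor}\label{cor:typical}
For every $n\ge5$ there are an $n$-cycle and a transposition that generate $\Sym(n)$ with $\tmix\asymp n^4\log n$. If $\tau$ is fixed and $\rho$ is chosen uniformly subject to $\langle\rho,\tau\rangle=\Sym(n)$, then for each $0<\varepsilon<1/2$, with probability at least $1-2\varepsilon-o(1)$,
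$$ c\,\varepsilon\, n^4\log n\le\tmix\le Cn^4\log n . $$
\end{cor}

\begin{proof}
Take $p=(n-1)/2$ if $n$ is odd, $p=n/2-1$ if $4\mid n$, and $p=n/2-2$ otherwise. Then $p$ is coprime to $n$, and the first statement follows.

For each $0<j<n$ there are $(n-2)!$ permutations that consist of a cycle of length $j$ through a given point and a cycle of length $n-j$ through another given point. By Proposition \ref{prop:pairs}, the random pair therefore has $\{p,q\}=\{j,n-j\}$, with $j$ uniform among the $\varphi(n)$ integers in $[1,n]$ that are coprime to $n$. By inclusion-exclusion, the number of these integers below $\varepsilon n$ differs from $\varepsilon\varphi(n)$ by at most the number of divisors of $n$, which is $o(\varphi(n))$.
\end{proof}

For the rest of this section we assume that $n$ is larger than a suitable absolute constant.

\subsection{The Displacement $X_t(z)$}

We place the positions on the unit circle, in such a way that each generator acts as a rotation up to an error of order $1/pq$. The displacement of a tile will be the sum of its errors.

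Let $\kappa=0$ if $\rho=r$, and $\kappa=1$ if $\rho=\tau r$. Define
$$ \delta=\frac{2\pi}{pq+\kappa n}, \qquad
h=\frac qn\mathbf 1_{V_1}-\frac pn\mathbf 1_{V_2}, \qquad
\chi=\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}} . $$
Then $\delta\asymp1/pq$. Since $h(rv)=h(v)$ and $h(\tau v)=h(v)-\chi(v)$, we have $h(\rho^{-1}v)=h(v)-\kappa\chi(v)$. For $v\in V$ set
\begin{equation}\label{eqn:omega}
\begin{aligned}
\omega(v,\rho)&=\delta h(v), &\qquad \omega(v,\tau)&=-\kappa\delta\chi(v),\\
\omega(v,\rho^{-1})&=-\delta h(v)+\kappa\delta\chi(v), &\qquad \omega(v,\id)&=0 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eqn:harmonic}
\omega(gv,g^{-1})=-\omega(v,g), \qquad \sum_{g\in U}\omega(v,g)=0, \qquad |\omega|\le\delta .
\end{equation}
Let $\xi(\rho)=1$, $\xi(\rho^{-1})=-1$ and $\xi(\tau)=\xi(\id)=0$.

\begin{prop}\label{prop:angle}
There exist a real number $\alpha$ and a function $u$ from $V$ to the unit circle such that $|\sum_vu(v)|\le C$, and for all $v\in V$ and $g\in U$,
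\begin{equation}\label{eqn:angle}
u(gv)=u(v)\,e^{\ii\alpha\xi(g)+\ii\omega(v,g)} .
\end{equation}
\end{prop}

\begin{proof}
Choose integers $x,y$ with $xq-yp=1$, and let
$$ \alpha_1=\frac{2\pi x-\kappa\delta}p, \qquad \alpha_2=\frac{2\pi y+\kappa\delta}q . $$
Then $\alpha_1-\alpha_2=(2\pi-\kappa\delta n)/pq=\delta$. So there is an $\alpha$ such that $\alpha+\delta h$ equals $\alpha_1$ on $V_1$ and $\alpha_2$ on $V_2$. Define
$$ u(r^ja)=e^{\ii j\alpha_1}\quad(0\le j<p), \qquad
u(r^jb)=e^{\ii j\alpha_2-\ii\kappa\delta}\quad(0\le j<q). $$
Since $u(b)=u(a)e^{-\ii\kappa\delta}$, \eqref{eqn:angle} holds for $g=\tau$. For $g=\rho$ it is immediate unless $v=r^{p-1}a$ or $v=r^{q-1}b$. At these two points the right hand side is $e^{-\ii\kappa\delta}$ and $1$, respectively. This agrees with the left hand side, because $\rho$ maps the two points to $a,b$ when $\kappa=0$, and to $b,a$ when $\kappa=1$. The case $g=\rho^{-1}$ follows from the first identity in \eqref{eqn:harmonic}.

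Finally, $u(r^ja)$ is within $\delta$ of $e^{2\pi\ii jx/p}$, and $u(r^jb)$ is within $\delta$ of $e^{2\pi\ii jy/q}$. These numbers run over all roots of unity of order dividing $p$, and of order dividing $q$. As $q\ge2$, we get $|\sum_vu(v)|\le1+n\delta\le C$.
\end{proof}

Define the \emph{displacement} of the tile $z$, and its exponential average over the tiles, by
$$ X_t(z)=\sum_{s=1}^t\omega(\sigma_{s-1}z,g_s), \qquad Z_t=\frac1n\sum_{z\in V}e^{\ii X_t(z)} . $$
By \eqref{eqn:harmonic}, each $X_t(z)$ is a martingale. The factor $e^{\ii\alpha\xi(g)}$ in \eqref{eqn:angle} is common to all tiles, so $|Z_t|$ depends only on the current arrangement:
\begin{equation}\label{eqn:Phi}
|Z_t|=\Phi(\sigma_t), \qquad\textrm{where}\qquad
\Phi(\sigma)=\Big|\frac1n\sum_zu(\sigma z)\overline{u(z)}\Big| .
\end{equation}
The average of $h^2$ is $pq/n^2$. So the mean square step of a tile is
$$ \avg_{v,g}\omega(v,g)^2=\frac{\delta^2}2\Big(\frac{pq}{n^2}+\frac\kappa n\Big)=\frac{\pi\delta}{n^2} . $$
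This is the rate of the clock described in the introduction. We will use it in the form
\begin{equation}\label{eqn:gamma}
\gamma=\avg_{v,g}\big(1-\cos\omega(v,g)\big)\asymp\frac\delta{n^2}\asymp\frac1{pq\,n^2}\asymp\frac1{p\,n^3} .
\end{equation}

\subsection{The Expectation and Variance of $Z_t$}

All tiles are moved by the same generators, so their displacements are dependent. The next lemma shows that $Z_t$ is nevertheless concentrated.

\begin{lem}\label{lem:moments}
For all $t\ge0$,
$$ \big|\E Z_t-(1-\gamma)^t\big|\le Cn^{-1/2} \qquad\textrm{and}\qquad \E|Z_t-\E Z_t|^2\le Cn^{-1/2} . $$
\end{lem}

\begin{proof}
Let $\Sym(n)$ act diagonally on $V^2=V\times V$. Put
$$ w_1(v,g)=e^{\ii\omega(v,g)}, \qquad w_2((v,v'),g)=w_1(v,g)\overline{w_1(v',g)} , $$
and for $j=1,2$ define an operator on functions on $V^j$ by
$$ K_jf(x)=\avg_{g\in U}w_j(x,g)f(gx) . $$
It is a contraction in $L^2$ and in $L^\infty$. It is self-adjoint, because $w_j(gx,g^{-1})=\overline{w_j(x,g)}$. By the Markov property,
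\begin{equation}\label{eqn:moments}
\E Z_t=\ip{K_1^t1}1, \qquad \E|Z_t|^2=\ip{K_2^t1}1 .
\end{equation}
Call a function $f$ on $V$ or on $V^2$ \emph{smooth} if $\|f\|_\infty\le1$ and $\Ee(f)\le16\gamma$.

\begin{clm}\label{clm:smooth}
$K_j^t1$ is smooth, for $j=1,2$ and all $t\ge0$.
\end{clm}

\begin{proof}
For every $f$,
$$ \ip{(I-K_j)f}f=\tfrac12\avg_{x,g}|w_j(x,g)f(gx)-f(x)|^2 . $$
Let $\Gamma_j$ be the value of this form at $f=1$. Then $\Gamma_1=\gamma$, and $\Gamma_2\le4\gamma$ by the triangle inequality. By the spectral theorem, the value at $f=K_j^t1$ is at most $\Gamma_j$. For this $f$ we have $\|f\|_\infty\le1$, so
$$ |f(gx)-f(x)|\le|w_j(x,g)f(gx)-f(x)|+|w_j(x,g)-1| . $$
Hence $\Ee(f)\le4\Gamma_j\le16\gamma$.
\end{proof}

Write $K_11=1-\gamma+F$. Expanding the product that defines $w_2$ gives
\begin{equation}\label{eqn:K2}
K_21(v,v')=1-2\gamma+F(v)+\overline{F(v')}+B(v,v'),
\end{equation}
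where
$$ B(v,v')=\avg_g\,(w_1(v,g)-1)(\overline{w_1(v',g)}-1) . $$
We show that $F$ and $B$ are nearly orthogonal to smooth functions.

\begin{clm}\label{clm:F}
If $f$ is smooth on $V$, then $|\ip fF|\le C\gamma n^{-1/2}$.
\end{clm}

\begin{proof}
By the first identity in \eqref{eqn:harmonic}, $F$ has mean zero. By the second, $|K_11(v)-1|\le\frac12\avg_g\omega(v,g)^2$, and so $\|F\|_1\le C\gamma$. The action on $V$ is transitive, so for every $v$,
$$ |f(v)-f(a)|\le\sum_{x\in V,\ g\in U}|f(gx)-f(x)|\le Cn\sqrt{\Ee(f)}\le Cn^{-1/2}, $$
using \eqref{eqn:gamma}. The claim follows, since $\ip fF=\ip{f-f(a)}F$.
\end{proof}

\begin{clm}\label{clm:B}
If $f$ is smooth on $V^2$, then $|\ip fB|\le C\gamma/n$.
\end{clm}

\begin{proof}
For real $s,s'$ of absolute value at most $\delta$,
$$ |(e^{\ii s}-1)(e^{-\ii s'}-1)-ss'|\le\delta|ss'| . $$
By \eqref{eqn:omega}, $\omega(\cdot,g)$ differs from $\xi(g)\delta h$ by $0$ or $\pm\delta\chi$. Also $\|\delta h\|_1=2\delta pq/n^2\le C/n^2$ and $\|\delta\chi\|_1=2\delta/n\le C/n^2$. Writing $H(v,v')=h(v)h(v')$, we conclude that
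\begin{equation}\label{eqn:BH}
\|B-\tfrac12\delta^2H\|_1\le C\delta/n^3\le C\gamma/n .
\end{equation}
Let $f_{ij}$ be the average of $f$ over $V_i\times V_j$. Then
\begin{equation}\label{eqn:fH}
\ip fH=\frac{p^2q^2}{n^4}\big((f_{11}-f_{21})-(f_{12}-f_{22})\big) .
\end{equation}

Fix $j$. The points $(r^\ell a,r^\ell v)$, with $0\le\ell<p$ and $v\in V_j$, list $V_1\times V_j$ without repetition. Comparing $f(r^\ell a,r^\ell v)$ with $f(a,v)$ by telescoping, and averaging, we get
$$ \Big|f_{1j}-\avg_{v\in V_j}f(a,v)\Big|\le\frac1{|V_j|}\sum_{x\in V_1\times V_j}|f(rx)-f(x)| . $$
The same holds with $f_{2j},b,V_2$ in place of $f_{1j},a,V_1$. Moreover, $\tau$ maps $(a,v)$ to $(b,v)$ for all $v\in V_j$ but one. Therefore
$$ |f_{1j}-f_{2j}|\le\frac1{|V_j|}\Big(2+\sum_{x\in V\times V_j}\big(|f(rx)-f(x)|+|f(\tau x)-f(x)|\big)\Big) . $$
Since $r$ is a product of at most two elements of $U$, the Cauchy-Schwarz inequality bounds the sum by $C\sqrt{n|V_j|}\cdot\sqrt{n^2\Ee(f)}$. Now $|V_j|\ge p$ and $\Ee(f)\le C/(pn^3)$, so $|f_{1j}-f_{2j}|\le C/p$.

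By \eqref{eqn:fH}, $\delta^2|\ip fH|\le C/(pn^4)\le C\gamma/n$. Together with \eqref{eqn:BH} and $\|f\|_\infty\le1$, this proves the claim.
\end{proof}

We return to the proof of Lemma \ref{lem:moments}. By self-adjointness, $\ip{K_j^{t+1}1}1=\ip{K_j^t1}{K_j1}$. So \eqref{eqn:moments} and Claims \ref{clm:smooth} and \ref{clm:F} give
$$ \big|\E Z_{t+1}-(1-\gamma)\E Z_t\big|\le C\gamma n^{-1/2} . $$
By Jensen's inequality, averaging a smooth function on $V^2$ over one coordinate gives a smooth function on $V$. Thus Claim \ref{clm:F} also applies to the terms $F(v)$ and $\overline{F(v')}$ in \eqref{eqn:K2}. With Claim \ref{clm:B} we get
$$ \big|\E|Z_{t+1}|^2-(1-2\gamma)\E|Z_t|^2\big|\le C\gamma n^{-1/2} . $$
Iterating from $Z_0=1$ and summing the geometric series,
$$ \big|\E Z_t-(1-\gamma)^t\big|\le Cn^{-1/2}, \qquad \E|Z_t|^2\le(1-2\gamma)^t+Cn^{-1/2} . $$
The lemma follows, since $1-2\gamma\le(1-\gamma)^2$.
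\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
By adjusting the constants, we may assume that $n$ is large.

We start with the upper bounds. If two points lie on the same cycle of $r$, apply $r$ fewer than $q$ times to bring one of them to $a$ or $b$, and then apply $\tau$. They now lie on different cycles. By the Chinese remainder theorem, fewer than $pq$ applications of $r$ bring two points on different cycles to $\{a,b\}$. So Proposition \ref{prop:coupling} applies with $D=5pq$. It gives $\trel\le Cpq\,n^2$ and $\tmix\le Cpq\,n^2\log n$.

For the lower bound on $\trel$, fix two tiles $z\ne z'$, and let $\sigma$ be uniform in $\Sym(n)$. The function $\psi(\sigma)=u(\sigma z)\overline{u(\sigma z')}$ has modulus $1$. By Proposition \ref{prop:angle},
\begin{equation}\label{eqn:psi}
|\E\psi(\sigma)|=\frac{\big|\,|\sum_vu(v)|^2-n\,\big|}{n(n-1)}\le\frac Cn ,
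\end{equation}
so its variance is at least $1/2$. Each of $\sigma z$ and $\sigma z'$ is uniform in $V$, so \eqref{eqn:angle} gives $\Ee(\psi)\le4\gamma$. Hence $\trel\ge1/(8\gamma)\ge c\,pq\,n^2$.

Finally, let $t\le(\log n)/(10\gamma)$. Then $(1-\gamma)^t\ge e^{-2\gamma t}\ge n^{-1/5}$. By \eqref{eqn:Phi}, Lemma \ref{lem:moments} and Chebyshev's inequality,
$$ \Pr\big[\Phi(\sigma_t)<\tfrac12n^{-1/5}\big]\le Cn^{-1/2}\,n^{2/5}=Cn^{-1/10} . $$
For uniform $\sigma$, expanding the square and using \eqref{eqn:psi} gives $\E[\Phi(\sigma)^2]\le C/n$. Thus
$$ \Pr\big[\Phi(\sigma)\ge\tfrac12n^{-1/5}\big]\le Cn^{-3/5} . $$
It follows that $d(t)\ge1-Cn^{-1/10}$. Since $1/\gamma\asymp pq\,n^2$, the proof is complete.
\end{proof}

The same example works for $\Alt(n)$. If $s$ is the even one of $\rho$ and $\tau\rho$, then $s$ and $\tau s\tau$ generate a non-trivial normal subgroup of even permutations, which must be $\Alt(n)$. Both are products of at most four elements of $U$, so $\Ee(\psi)\le C\gamma$ for these generators too. Their relaxation time, and hence their mixing time, is at least $c\,pq\,n^2$.

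\section{Generators of Bounded Support}\label{sec:support}

The coupling of Proposition \ref{prop:coupling} needs a transposition. For the relaxation time, any generator of bounded support will do.

\begin{thm}\label{thm:support}
Suppose that $U$ generates $\Sym(n)$ or $\Alt(n)$, and contains a permutation that moves exactly $m\ge2$ points. Then $\trel\le Ckn^4\log^2n$, where $C$ depends only on $m$.
\end{thm}

As in \cite{BBS,HSZ}, we conjugate this permutation by the random walk. To avoid losing a factor of $n$, we work with order $n$ disjoint conjugates at once.

\begin{proof}
Constants may now depend on $m$. Since $\trel\le k|G|^2$ always, we may assume that $n$ is large. In particular, $G$ is transitive on $2m$-tuples. (Tuples are ordered and have distinct entries.)

For a vector $f$ in a finite-dimensional unitary representation of $G$, put $\Ee(f)=\frac12\E\|g_1f-f\|^2$. By the spectral theorem,
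\begin{equation}\label{eqn:drift}
\E\|\sigma_tf-f\|^2\le2t\,\Ee(f) .
\end{equation}
Let $\beta\in U$ be the given permutation, and let the $m$-tuple $\mathbf a$ list its support. For $\bx=g\mathbf a$ put $\beta_\bx=g\beta g^{-1}$, which depends only on $\bx$. Let $Q_\bx$ be the orthogonal projection whose kernel is the space of $\beta_\bx$-fixed vectors. Then $\|\beta_\bx f-f\|\le2\|Q_\bx f\|$, and the projections of disjoint tuples commute.

\begin{clm}\label{clm:disjoint}
Let $L=\lceil n/(8m^2)\rceil$. For every $f$ there are disjoint $m$-tuples $\bx_1,\ldots,\bx_L$ with the following property. Let $T\ge kn^4\log n$, let $N=\sum_iQ_{\sigma_T\bx_i}$, and let $R$ be the orthogonal projection onto the range of $N$. Then
$$ \E\|Rf\|^2\le CT\,\Ee(f) . $$
\end{clm}

\begin{proof}
Let $s=\lceil kn^2\log(2n)\rceil$. Suppose that fewer than $L$ tuples have been chosen. They cover at most $n/(8m)$ points, so by \eqref{eqn:uniform}, $\sigma_s\mathbf a$ meets them with probability at most $1/4$. By \eqref{eqn:drift}, $\|\sigma_sf-f\|^2\le4s\Ee(f)$ with probability at least $1/2$. So we can choose the next tuple to be $\bx_i=g\mathbf a$, with $\|gf-f\|^2\le4s\Ee(f)$. Since $\|\beta f-f\|^2\le2k\Ee(f)$, we have $\|\beta_{\bx_i}f-f\|\le C\sqrt{s\Ee(f)}$.

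Every element of the abelian group $A$ generated by the $\beta_{\bx_i}$ is a product of at most $m!\,L$ of them. So it moves $f$ by at most $Cn\sqrt{s\Ee(f)}$. The operator $I-R$ is the average of the elements of $\sigma_TA\sigma_T^{-1}$. Hence
$$ \|Rf\|\le2\|\sigma_Tf-f\|+Cn\sqrt{s\Ee(f)} . $$
Now square, and use \eqref{eqn:drift}.
\end{proof}

\begin{clm}\label{clm:tuples}
The chain on the set $\Omega$ of $2m$-tuples has relaxation time at most $Ckn^4\log n$.
\end{clm}

\begin{proof}
In this proof $\Omega$ carries the counting measure. Let $f\in\ell^2(\Omega)$ have sum $0$ and norm $1$. Apply Claim \ref{clm:disjoint} with $T=\lceil kn^4\log(2n^2)\rceil$. Fix $i$, and let $\beta'=\beta_{\sigma_T\bx_i}$. By \eqref{eqn:uniform} for ordered pairs, all distinct $v,w\in V$ satisfy
$$ \Pr[\beta'v=w]\ge\frac1{2n^2}, \qquad \Pr[\beta'\textrm{ moves both }v\textrm{ and }w]\le\frac C{n^2} . $$
Write $\bv\sim\bw$ if $\bv,\bw\in\Omega$ differ in exactly one coordinate, say the $j$-th. In this case let $\eta(\bv,\bw)$ be the probability that $\beta'v_j=w_j$ and $\beta'$ also moves another entry of $\bv$. Then
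$$ \Pr[\beta'\bv=\bw]\ge\frac1{2n^2}-\eta(\bv,\bw), $$
and all row and column sums of $\eta$ are at most $C/n^2$. Therefore
$$ \E\|\beta'f-f\|^2\ge\frac1{2n^2}\sum_{\bv\sim\bw}|f(\bv)-f(\bw)|^2-\frac C{n^2} . $$
Extend $f$ by zero to the Hamming graph on $V^{2m}$, whose Laplacian has spectral gap $n$. Each point of $\Omega$ has at most $4m^2$ neighbors outside $\Omega$. So the last sum, taken over ordered pairs, is at least $2n-C$. Thus $\E\|\beta'f-f\|^2\ge1/(2n)$, and summing over $i$ gives $\E\ip{Nf}f\ge c$.

On each orbit of $\sigma_TA\sigma_T^{-1}$ in $\Omega$, at most $2m$ of the projections $Q_{\sigma_T\bx_i}$ are non-zero. Hence $N\le2mR$, and $\E\|Rf\|^2\ge c$. By Claim \ref{clm:disjoint}, $\Ee(f)\ge c/T$.
\end{proof}

To prove the theorem, it suffices to show that $\Ee(f)\ge c/(kn^4\log^2n)$ for every unit vector $f$ in every non-trivial irreducible representation of $G$. For the sign representation of $\Sym(n)$ we have $\Ee(f)\ge2/k$. So assume that the representation has no $\Alt(n)$-invariant vectors.

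By Schur's lemma, the average of $Q_\bx$ over all $m$-tuples is a scalar $\theta$. We first show that
\begin{equation}\label{eqn:theta}
\theta\ge c/n .
\end{equation}
Let $\zeta$ be the product of two independent uniform transpositions. Apart from the trivial and sign characters, the irreducible character ratios of $\Sym(n)$ at a transposition have absolute value at most $1-2/(n-1)$ \cite{DS}. So $\E\|\zeta f-f\|^2\ge4/n$. On the other hand, $\zeta$ is always a product of two $3$-cycles, and every $3$-cycle is the commutator of two conjugates of $\beta$ whose supports share one point. So $\zeta$ is a product of eight elements $\beta_\bx^{\pm1}$. Conjugating by an independent uniform permutation preserves the law of $\zeta$, and makes each of the eight tuples uniform. Thus $\E\|\zeta f-f\|^2\le256\,\theta$, which proves \eqref{eqn:theta}.

By Claim \ref{clm:tuples}, there is $T\asymp kn^4\log^2n$, with $T\ge kn^4\log n$, at which \eqref{eqn:uniform} holds for $2m$-tuples. Take $N$ and $R$ from Claim \ref{clm:disjoint} for this $T$. Then
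$$ \E\ip{Nf}f\ge L\theta/2 . $$
The average of $\ip{Q_\bx f}{Q_\by f}$ over all pairs of $m$-tuples is $\theta^2$. Each $\bx$ meets at most a fraction $m^2/n$ of the tuples $\by$, and $2|\ip{Q_\bx f}{Q_\by f}|\le\|Q_\bx f\|^2+\|Q_\by f\|^2$. So the intersecting pairs contribute at most $m^2\theta/n$ in absolute value. By \eqref{eqn:theta}, the average over disjoint pairs is then at most $C\theta^2$. For disjoint pairs $\ip{Q_\bx f}{Q_\by f}=\|Q_\bx Q_\by f\|^2\ge0$, so \eqref{eqn:uniform} and \eqref{eqn:theta} give
$$ \E\|Nf\|^2\le2L\theta+CL^2\theta^2\le CL^2\theta^2 . $$
Since $\ip{Nf}f=\ip{Nf}{Rf}$, the Cauchy-Schwarz inequality yields
$$ \E\|Rf\|^2\ge\frac{(\E\ip{Nf}f)^2}{\E\|Nf\|^2}\ge c . $$
By Claim \ref{clm:disjoint}, $\Ee(f)\ge c/T$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D. Aldous. Random walks on finite groups and rapidly mixing Markov chains. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986 (1983), 243--297.

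\bibitem{BBS} L. Babai, R. Beals and \'A. Seress. On the diameter of the symmetric group: polynomial bounds. In \emph{Proc. 15th ACM-SIAM Symposium on Discrete Algorithms} (2004), 1108--1112.

\bibitem{BZ} J. Brieussel and T. Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. \emph{Ann. of Math.} 193 (2021), 1--105.

\bibitem{CayleyPy} A. Chervov et al. CayleyPy RL: Pathfinding and reinforcement learning on Cayley graphs. arXiv:2502.18663.

\bibitem{Diaconis} P. Diaconis. Some things we've learned (about Markov chain Monte Carlo). \emph{Bernoulli} 19 (2013), 1294--1305.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.} 21 (1993), 2131--2156.

\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

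\bibitem{GGGJV} F. Gonze, V. V. Gusev, B. Gerencs\'er, R. M. Jungers and M. V. Volkov. On the interplay between \v{C}ern\'y and Babai's conjectures. \emph{Internat. J. Found. Comput. Sci.} 30 (2019), 93--114.

\bibitem{HS} H. A. Helfgott and \'A. Seress. On the diameter of permutation groups. \emph{Ann. of Math.} 179 (2014), 611--658.

\bibitem{HSZ} H. A. Helfgott, \'A. Seress and A. Zuk. Random generators of the symmetric group: diameter, mixing time and spectral gap. \emph{J. Algebra} 421 (2015), 349--368.

\bibitem{Jiang} Y. Jiang. Cutoff and a Gaussian-shift profile for the Rudvalis shuffle. arXiv:2611.01597.

\bibitem{Jonasson} J. Jonasson. Mixing times for the interchange process. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 667--683.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{Wilson} D. B. Wilson. Mixing time of the Rudvalis shuffle. \emph{Electron. Commun. Probab.} 8 (2003), 77--85.

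\bibitem{Yadin} A. Yadin. Rate of escape of the mixer chain. \emph{Electron. Commun. Probab.} 14 (2009), 347--357.

\end{thebibliography}

\end{document}
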